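\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}

\title{Measurable Regular Subgraphs by Direct Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowen, Conley, and Weilacher proved that a $d$-regular bipartite Borel graph has a Baire measurable $k$-factor for each $k\leq d$ such that $d$ is odd or $k$ is even, and that the same holds in measure for hyperfinite graphs. We give a short, self-contained proof. It treats all $k$ at once, handles measure and category together, and uses no earlier theorem about matchings.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{$k$-factor} of a graph is a set of edges containing exactly $k$ of the edges at each vertex. By K\H{o}nig's theorem, a $d$-regular bipartite graph has one for every $k\leq d$.

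For a \textbf{Borel graph} $G\subseteq X^2$ on a standard Borel space $X$, one would like the factor to be Borel, at least after a meager or null set is removed. Examples of Laczkovich \cite{Lac} and of Conley and Kechris \cite{CK} show that this can fail when $d$ is even and $k$ is odd, even for hyperfinite graphs. Without hyperfiniteness, the measure version can fail for all $0<k<d$, by work of Kun \cite{Kun}.

Positive results were first obtained under structural hypotheses. Acyclic graphs were treated in \cite{CM17,CMU}, and one-ended graphs in \cite{BKS,BPZ}. Bowen, Kun, and Sabok \cite{BKS} also found perfect matchings in the hyperfinite measure preserving case when $d$ is odd. Bowen, Conley, and Weilacher then showed that the parity obstruction is the only one.

\begin{theorem}[{\cite[Theorem 1.1]{BCW}}]\label{th:main}
Suppose that $G$ is a $d$-regular bipartite Borel graph on a standard Borel space $X$, that $0\leq k\leq d<\omega$, and that $d$ is odd or $k$ is even.
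\begin{itemize}
\item For each compatible Polish topology $\tau$ on $X$, there is a $G$-invariant comeager Borel set on which $G$ has a Borel $k$-factor.
\item For each Borel probability measure $\mu$ on $X$ such that $G$ is $\mu$-hyperfinite, there is a $G$-invariant conull Borel set on which $G$ has a Borel $k$-factor.
\end{itemize}
\end{theorem}

The bipartition need not be Borel, and $\mu$ need not be invariant or quasi-invariant. Here $G$ is \textbf{$\mu$-hyperfinite} if its connectedness relation $E_G$ is, on some conull Borel set, an increasing union of Borel equivalence relations with finite classes. This set can be taken invariant \cite[Proposition 1.3]{JKL}.

The proof in \cite{BCW} reduces to $k\in\{1,2\}$. For $k=1$ it perturbs a fractional matching until the fractional edges form a forest, modifies this forest to remove certain rays, and then invokes the matching theorems of Conley and Miller \cite{CM17}. Those theorems carry much of the difficulty. In measure they rest on the end selection theorem of Adams and Jackson--Kechris--Louveau and a case analysis on the selected ends, and in category on a separate construction. The case $k=2$ is reduced to $k=1$ in an auxiliary graph obtained by splitting vertices.

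We keep the passage to a forest and then round the forest directly, with arbitrary prescribed degrees. This takes two elementary facts. On a finite subtree, values prescribed on well separated boundary edges can always be extended (Claim \ref{cl:extend}). A hyperfinite forest can be exhausted by well separated finite subtrees (Claim \ref{cl:exhaust}). The results of \cite{CM17}, end selection, the modification of the forest, vertex splitting, and induction on $k$ are then all unnecessary. Measure and category differ only in how two sequences of choices are made.

Several of the ideas come from earlier work. Claim \ref{cl:acyclic} is the cycle removal argument of \cite{BKS} and \cite[Claim 2.4]{BCW}, written so as to cover both settings; see \cite{BBW} for more on such randomized constructions. The inequality behind Claim \ref{cl:extend} is a finite form of the monotonicity used in \cite[Claim 2.5]{BCW}. Mixing a half-integral solution with a constant, as in Subsection \ref{sec:even}, is also an idea from \cite{BCW}. Claim \ref{cl:exhaust} is a kind of toast \cite{CM16}. Its closest relatives are the decompositions of Conley, Marks, and Unger \cite[Lemmas 3.3, 3.4, and 4.2]{CMU}, who likewise use them to extend partial solutions step by step. They obtain these from a multiscale construction in category and from end selection in measure. Here one greedy coloring replaces both arguments.

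Apart from textbook theorems (Lusin--Novikov, Kuratowski--Ulam, Fubini, and martingale convergence), we use only \emph{generic hyperfiniteness}: every countable Borel equivalence relation on a Polish space is hyperfinite on an invariant comeager Borel set \cite[Theorem 12.1]{KM}.

\section{The proof of Theorem \ref{th:main}}

In Subsection \ref{sec:odd} we prove a rounding lemma, of which the case of odd $d$ is an instance. In Subsection \ref{sec:even} we obtain the case of even $d$ by applying it at most twice.

Fix a bipartite Borel graph $G$ of bounded degree on $X$, and either a topology $\tau$ or a measure $\mu$ as in the theorem. Call a set \textit{negligible} if it lies in a $G$-invariant Borel set which is meager or null, respectively. We discard such invariant sets as they arise and continue to write $X$ for what remains. By generic hyperfiniteness or by hypothesis, we may thus assume that
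\[
E_G=\bigcup_{j\in\omega}F_j,
\]
where $F_0\subseteq F_1\subseteq\cdots$ are Borel equivalence relations with finite classes. Fix also a Borel linear order on $X$. Whenever we choose among finitely many options attached to a finite set of vertices, we take the lexicographically first. This keeps the constructions below Borel.

\begin{definition}
A \textit{weighting} is a function $f$ from the edges of $G$ to $[0,1]$ such that the \textit{degree} $\sum_{e\ni x}f(e)$ of each vertex $x$ is an integer. Its \textit{support} $\supp(f)$ is the subgraph of edges $e$ with $0<f(e)<1$.
\end{definition}

Thus a $k$-factor is a $\{0,1\}$-valued weighting of constant degree $k$.

\subsection{Odd degree}\label{sec:odd}

\begin{lemma}\label{lem:round}
Let $m\geq1$, and let $f$ be a Borel weighting with values in $\frac1m\mathbb Z$. Off a negligible set, there is a Borel weighting with the same degrees as $f$ whose values lie in $\{0,\frac12,1\}$, and in $\{0,1\}$ if $m$ is odd.
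\end{lemma}

For odd $d$, Theorem \ref{th:main} follows by taking $f$ to be the constant $k/d$.

\begin{proof}[Proof of Lemma \ref{lem:round}]
We first remove the cycles.

\begin{claim}\label{cl:acyclic}
We may assume that $\supp(f)$ is acyclic.
\end{claim}

\begin{proof}
For each pair $(j,i)$, form the family consisting of the $i$th cycle of $G$ inside each $F_j$-class, where there is one. List these families as $\mathcal C_0,\mathcal C_1,\ldots$. Each consists of disjoint cycles, and every cycle belongs to $\mathcal C_n$ for infinitely many $n$. As $G$ is bipartite, we can choose for each cycle $C$ a function $\chi_C$ which alternates between $\frac1m$ and $-\frac1m$ on the edges of $C$ and vanishes elsewhere. Given $\sigma\in\{-1,1\}^\omega$, put $f_0=f$ and
\[
f_{n+1}=f_n+\sigma_n\sum_{C\in\mathcal C_n,\ C\subseteq\supp(f_n)}\chi_C .
\]
These are $\frac1m\mathbb Z$-valued weightings with the same degrees as $f$, and their supports decrease.

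Fix an edge $e$. For uniformly random $\sigma$, the sequence $f_n(e)$ is a bounded martingale in $\frac1m\mathbb Z$, so it is almost surely eventually constant. It is also eventually constant for comeagerly many $\sigma$. Indeed, given a finite string of signs, take an extension $t$ minimizing $f_{|t|}(e)$. No continuation of $t$ changes this value, since the first change could be made a decrease by the choice of sign.

Components are countable, so Fubini or Kuratowski--Ulam gives a single $\sigma$ for which, off a negligible set, $f_n(e)$ is eventually constant for every $e$. Replace $f$ by the limit. A cycle in its support would lie in every $\supp(f_n)$, and so would have been altered infinitely often.
\end{proof}

We keep the values of $f$ outside the forest $T=\supp(f)$, and from now on consider only edges of $T$. Let $b(x)$ be the sum of $f$ over the $T$-edges at $x$. If $x$ is not isolated in $T$, then $b(x)$ is an integer with $0<b(x)<\deg_T(x)$. In particular $T$ has no leaves. Call a $\{0,1\}$-labeling of edges \textit{correct at $x$} if the labels at $x$ sum to $b(x)$. The bounds on $b(x)$ show that
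\begin{equation}\label{eq:one}
\text{either label on one edge at $x$ extends to a labeling correct at $x$.}
\end{equation}
A \textit{branch vertex} is a vertex of $T$-degree at least $3$. The next claim says that the influence of a prescribed label dies out within $m$ branch vertices.

\begin{claim}\label{cl:extend}
Let $K$ be a finite subtree of $T$, and let $P$ be a set of edges leaving $K$ such that the path in $K$ between any two of them contains at least $2m$ branch vertices. Then every labeling $P\to\{0,1\}$ extends to a labeling of the edges meeting $K$ which is correct on $K$.
\end{claim}

\begin{proof}
Root $K$, and regard each edge leaving $K$ as a child edge of its endpoint in $K$. A label is \textit{possible} for an edge $e$ if it extends to the edges below $e$ so as to respect the prescribed labels and be correct at all vertices of $K$ below $e$. If exactly one label $a$ is possible, call $e$ \textit{forced} and put $\delta(e)=|a-f(e)|>0$. Working upwards, we show that every edge has a possible label, and that for every forced $e$ there is some $p\in P$, equal to or below $e$, with
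\begin{equation}\label{eq:forced}
\delta(e)\leq 1-\frac tm,
\end{equation}
where $t$ is the number of branch vertices between $e$ and $p$. Note that \eqref{eq:forced} implies $t<m$.

This is clear for edges leaving $K$. Suppose it holds for the child edges of $x\in K$. At most one of them is forced, since otherwise two edges of $P$ would be joined by a path with at most $2(m-1)+1$ branch vertices. So by \eqref{eq:one} there is a labeling correct at $x$ which gives each child edge a possible label. If $x$ is the root, this proves the claim. If not, it gives a possible label $a$ for the parent edge $e'$.

Suppose $e'$ is forced. By \eqref{eq:one}, some child edge $e$ is forced. Every other child edge has label $a$, for otherwise we could exchange its label with that of $e'$. Hence the errors (label minus $f$) on the edges at $x$ other than $e$ all have the same sign. Each has size at least $\frac1m$, and together they cancel the error on $e$. Therefore
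\[
\delta(e')\leq\delta(e)-\frac{\deg_T(x)-2}{m},
\]
which gives \eqref{eq:forced} for $e'$.
\end{proof}

We next find subtrees to which this can be applied. Let $S$ be the graph on $X$ joining two branch vertices when there is a $T$-path between them containing no other branch vertex. It is a Borel forest of bounded degree, and $S\subseteq E_G$. In the next claim and its proof, distances and connectedness refer to $S$, and the components of a set are those of the subgraph it induces.

\begin{claim}\label{cl:exhaust}
Off a negligible set, $X$ is the union of Borel sets $\varnothing=Y_0\subseteq Y_1\subseteq\cdots$ such that the components of each $Y_n$ are finite and at distance greater than $2m$ from one another.
\end{claim}

\begin{proof}
Write $N(A)$ for the set of points within distance $2m$ of $A$, and let $c$ bound the sizes of the balls $N(x)$. The sets
\[
D_j=\{x : N(x)\subseteq[x]_{F_j}\}
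\]
increase to $X$. If $K\subseteq D_j$ is connected, then $N(K)$ is a connected subset of one $F_j$-class, and so is finite. Call a Borel set \textit{good} if it lies in some $D_j$ and its components are at distance greater than $2m$ from one another.

We show how to enlarge a good set $Y\subseteq D_j$. For $l\geq j$, let
\[
Z_l=\{x : [x]_{F_j}\subseteq D_l\}\subseteq D_l .
\]
These sets also increase to $X$. Color the components $K$ of $Z_l$ with $c$ colors so that components of the same color have disjoint sets $N(K)$, as follows. Each $N(K)$ is a subtree of a component of the graph $S\cap F_l$. Root these finite trees, and color greedily in order of the distance from the root to $N(K)$. If an earlier $N(K')$ meets $N(K)$, then it contains the vertex $v$ of $N(K)$ nearest the root, so $K'$ meets $N(v)$. Since $K$ also meets $N(v)$, there are fewer than $c$ such $K'$, and a color is available.

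Let $Z_{l,i}$ be the union of the components of color $i$. Then $Y\cup Z_{l,i}\subseteq D_l$ is good. Indeed, if $L$ is a component of $Y$, then $N(L)$ is connected and lies in one $F_j$-class, so it is either contained in a component of $Z_l$ or disjoint from $Z_l$. Thus $L$ is either contained in $Z_{l,i}$ or at distance greater than $2m$ from it.

Starting from $Y_0=\varnothing$, we let each $Y_{n+1}$ be such an enlargement of $Y_n$. To choose it, use Lusin--Novikov to fix a countable set $\Gamma$ of Borel maps $X\to X$ with $[x]_{E_G}=\{\gamma(x):\gamma\in\Gamma\}$ for all $x$.
\begin{itemize}
\item For category, devote one step to each pair consisting of some $\gamma\in\Gamma$ and a nonempty basic open set $U$. The sets $Z_{l,i}$ cover $X$, so we can make $\gamma^{-1}(Y_{n+1})$ nonmeager in $U$.
\item For measure, devote infinitely many steps to each $\gamma\in\Gamma$. Taking $l$ large and then the best $i$, we can make $\gamma^{-1}(Y_{n+1})$ cover at least a $\frac1{2c}$ fraction of the measure of $X\setminus\gamma^{-1}(Y_n)$.
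\end{itemize}
Each $\gamma^{-1}(\bigcup_nY_n)$ is then comeager or conull, respectively. Their intersection is an invariant Borel subset of $\bigcup_nY_n$.
\end{proof}

We now return to $T$. Let $X_n$ consist of the branch vertices in $Y_n$, together with the $T$-paths between those which are $S$-adjacent. The components of $X_n$ in $T$ are finite, and a path between two of them passes through at least $2m$ branch vertices outside $X_n$.

Suppose we have a Borel labeling of the edges meeting $X_n$ which is correct on $X_n$. Each component $K$ of $X_{n+1}\setminus X_n$ is a finite subtree. By acyclicity, the edges from $K$ to $X_n$ end in distinct components of $X_n$, so Claim \ref{cl:extend} extends the labeling correctly over $K$. No edge meets two such components $K$, so we can do this for all of them at once. In the limit we have a Borel labeling which is correct at every branch vertex and along every path between branch vertices.

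The remaining nonisolated vertices have $T$-degree $2$, and hence $b=1$. They form rays attached to branch vertices, and components of $T$ which are bi-infinite lines. On a ray, the edge at the branch vertex is already labeled, and we continue by alternating. On a line, $f$ alternates between two values $a$ and $1-a$. If $a\neq\frac12$, as is always the case when $m$ is odd, we round each value to the nearest integer. Otherwise we keep the value $\frac12$.
\end{proof}

\subsection{Even degree}\label{sec:even}

It remains to produce a weighting of degree $k$ with an odd denominator.

\begin{proof}[Proof of Theorem \ref{th:main}]
Odd $d$ was handled above, and $k=d$ is trivial, so let $d=2m$ and $k=2\ell$ with $\ell<m$. If $m$ is odd, apply Lemma \ref{lem:round} to the constant $\ell/m$, which has degree $k$.

If $m$ is even, apply the lemma to the constant $\ell/d$. Off a negligible set, this gives a Borel $\{0,\frac12,1\}$-valued weighting $h$ of degree $\ell$. Put
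\[
f=\frac{\ell+2h}{m+1}.
\]
The values of $f$ lie in $\frac1{m+1}\mathbb Z$, and in $[0,1]$ because $\ell+2\leq m+1$. Its degree at every vertex is $(2m\ell+2\ell)/(m+1)=k$. Since $m+1$ is odd, a second application of the lemma gives a Borel $k$-factor off a negligible set.
\end{proof}

\end{document}
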